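\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zzd}{{\mathbb{Z}^D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ent}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Topological Entropy of Group Cellular Automata\\
is Computable by Counting Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological entropy cannot be computed for general cellular automata.
Castronuovo, Dennunzio, Kari and Margara recently proved that it can be computed,
in every dimension, for \emph{group cellular automata}, whose alphabet is a
finite group $G$ and whose global map is an endomorphism. We give a short,
self-contained proof of their theorem.

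In dimension one, a pigeonhole argument shows that the entropy can be read off the
first $\lfloor\log_2|G|\rfloor$ steps of the evolution: it is the logarithm of the
ratio between the numbers of space-time rectangles of two explicit sizes. In
dimension $D\geq2$, the entropy is zero if the orbits of single-cell
configurations stay in a bounded region, and infinite otherwise. The
one-dimensional formula bounds that region, so a finite simulation separates the
two cases. For fixed $D$, both procedures run in polynomial time.

The proof treats all finite groups alike. It needs no decomposition of the
alphabet, no duality and no theory of group shifts.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A cellular automaton (CA) updates all the cells of the lattice $\zzd$ at once, by
the same local rule. Its \emph{topological entropy} is the exponential rate at
which the number of histories visible through a large finite window grows with
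time. Although the rule is a finite object, Hurd, Kari and Culik showed that no
algorithm obtains the entropy from it, even for $D=1$~\cite{HKC}.

Algebraic assumptions change the picture. D'Amico, Manzini and Margara computed
the entropy of linear CAs over $\ZZ/m\ZZ$, and found that for $D\geq2$ it is zero
or infinite~\cite{DMM}; Morris and Ward obtained related results for endomorphisms
of compact abelian groups~\cite{MW}. For \emph{group cellular automata} (GCAs)
over an arbitrary finite group, B\'eaur and Kari showed that trace subshifts can
be constructed effectively and that equicontinuity is decidable~\cite{BK}.
Castronuovo, Dennunzio and Margara reduced the entropy problem to alphabets that
are products of isomorphic simple groups~\cite{CDM}. Finally, Castronuovo,
Dennunzio, Kari and Margara proved that the entropy of a GCA is computable in
every dimension~\cite{CDKM}.

For $D=1$, they show that a window of fixed width detects the entropy, and then
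finish in two ways. One uses the algorithms of~\cite{BK}, which rest on the
Kitchens--Schmidt theory of group shifts~\cite{KS}. The other decomposes the
alphabet, applies the addition theorem for entropy, and treats the abelian factors
by Pontryagin duality and the non-abelian ones by the structure of products of
simple groups. For $D\geq2$ their proof also goes through this decomposition; an
appendix replaces duality by an argument over finite fields. To our knowledge
these are the only earlier proofs.

\medskip
In this paper we prove the same theorem by counting cosets. Let $\F$ be a GCA on a
finite group $G\neq\{e\}$, and put
\[
n=\lfloor\log_2|G|\rfloor .
\]
For $D=1$, let $l$ and $r$ be the left and right radii of $\F$, and let $N(B,t)$
count the histories seen in the window $B$ at times $0,\dots,t$. We prove
(Theorem~\ref{thm:one}) that
\[
\ent(\F)=\log\frac{N([1,l+r],\,n)}{N([1,l+r],\,n-1)}.
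\]
It was known that the ratio of consecutive counts is eventually constant. The new
point is that it is constant \emph{from time $n$ on}, whatever the rule, so that no
limit is left to compute. For $D\geq2$ we prove directly that $\F$ is either
equicontinuous with zero entropy or sensitive with infinite entropy
(Theorem~\ref{thm:dich}), and we deduce from the one-dimensional formula a test
for which case holds. Together these results compute $\ent(\F)$ for every $D$, in
polynomial time when $D$ is fixed (Theorem~\ref{thm:main}).

Several ingredients have antecedents. Lemma~\ref{lem:index} is a standard fact on
endomorphisms of compact groups; see Dikranjan and Giordano
Bruno~\cite[Lemma~3.1]{DGB}. The splitting into a left and a right part
(Lemma~\ref{lem:split}) is due to~\cite{CDKM}, and only its short proof is ours.
The key step, Lemma~\ref{lem:stab}, is a group analogue of the bound of G\'erard
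and Levelt on the number of steps needed to saturate a lattice~\cite{GL}. Its
counting argument was suggested by Gotzmann's persistence theorem~\cite{Got}, and
it ends like the proof of Nakayama's lemma. Parallel translates of a moving
pattern were used to obtain infinite entropy by Lakshtanov and
Langvagen~\cite{LL}, and the passage to dimension one in Lemma~\ref{lem:radius} is
Kronecker's substitution. None of these works is needed to follow the proofs. The
only result we import is the polynomial-time computation of the order of a
permutation group, and it serves only to bound the running time.

Section~\ref{sec:ca} fixes the notation, and Section~\ref{sec:ent} expresses the
entropy through indices of subgroups. Sections~\ref{sec:one} and~\ref{sec:high}
treat $D=1$ and $D\geq2$, respectively. Section~\ref{sec:alg} gives the algorithm.

\section{CAs and GCAs}\label{sec:ca}

\noindent\textbf{Configurations.}
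Throughout, $G$ is a finite group with identity $e$. The trivial group gives zero
entropy, so we assume $|G|\geq2$; then $n\geq1$ and $|G|<2^{n+1}$. Configurations
are the elements of $G^\zzd$, multiplied cell by cell. The \emph{support} of $x$ is
$\supp x=\{u:x_u\neq e\}$, and $x$ is \emph{trivial on} $B\subseteq\zzd$ if its
support misses $B$. For $g\in G$, let $\delta_g$ be the configuration with value
$g$ at the origin and $e$ elsewhere. Shifts are given by $\sigma^v(x)_u=x_{u+v}$,
and the shifts of the $\delta_g$ are called \emph{single-cell} configurations.

\medskip\noindent\textbf{Group cellular automata.}
A homomorphism $f:G^k\to G$ (the \emph{local rule}) and distinct vectors
$v_1,\dots,v_k\in\zzd$ (the \emph{neighborhood}) define the GCA
\[
\F(x)_u=f(x_{u+v_1},\dots,x_{u+v_k}).
\]
It is an endomorphism of $G^\zzd$ commuting with the shifts. Its \emph{radius} is
$\varrho=\max_j\|v_j\|_\infty$.

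We call $\F$ \emph{equicontinuous} if for each finite $B$ there is a finite $B'$
such that $x|_{B'}$ determines $\F^t(x)|_B$ for all $t\geq0$. We call it
\emph{sensitive} if there is a finite $B$ with the following property: for each $x$
and each finite $B'$, some $x'$ agreeing with $x$ on $B'$ satisfies
$\F^t(x')|_B\neq\F^t(x)|_B$ for some $t$.

\medskip\noindent\textbf{The one-dimensional case.}
For $D=1$ we put $\sigma=\sigma^1$, which moves supports one cell to the left, and
we let $[-l,r]$ be the smallest interval containing $0,v_1,\dots,v_k$. Then
\begin{equation}\label{eq:speed}
\supp\F(x)\subseteq\supp x+[-r,l].
\end{equation}

\section{Topological entropy}\label{sec:ent}

In this section $D$ is arbitrary. The \emph{trace} of $x$ on a finite set $B$ up to
time $t$ is the sequence $(\F^j(x)|_B)_{0\leq j\leq t}$. Let $N(B,t)$ be the number
of such traces. The topological entropy of $\F$ is
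\[
\ent(\F)=\sup_{B\text{ finite}}\ \lim_{t\to\infty}\frac{\log N(B,t)}{t}.
\]
This is the Bowen--Dinaburg definition~\cite[Chapter~7]{Wal} written out for the
usual metric on $G^\zzd$, in which two orbit segments are separated at a given
scale exactly when their traces on the corresponding box differ. Since $N(B,t)$
grows with $B$ and is unchanged by translating $B$, the supremum may be taken over
translates of arbitrarily large boxes.

For any $B\subseteq\zzd$, finite or not, consider the normal subgroups
\[
K_t(B)=\{x\in G^\zzd:\ \F^j(x)\text{ is trivial on }B\text{ for }0\leq j\leq t\},
\]
which decrease with $t\geq0$, and their successive indices
\[
a_t(B)=[K_{t-1}(B):K_t(B)]\qquad(t\geq1).
\]

\begin{lemma}\label{lem:index}
\begin{itemize}
\item[(i)] For $t\geq1$, the map $\F$ induces an injective homomorphism
\[
K_t(B)/K_{t+1}(B)\longrightarrow K_{t-1}(B)/K_t(B).
\]
Hence, if $a_1(B)$ is finite, each $a_{t+1}(B)$ divides $a_t(B)$, and the sequence
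has an eventual value $a_\infty(B)$.
\item[(ii)] If $B$ is finite, then $a_t(B)$ is the order of the group
$\{\F^t(x)|_B:x\in K_{t-1}(B)\}$, and $N(B,t)=|G|^{|B|}a_1(B)\cdots a_t(B)$.
Consequently
\[
\ent(\F)=\sup_{B\text{ finite}}\log a_\infty(B).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $x\in K_t(B)$, then $\F(x)\in K_{t-1}(B)$, and $\F(x)\in K_t(B)$ exactly
when $x\in K_{t+1}(B)$.

(ii) The homomorphism $x\mapsto\F^t(x)|_B$ on $K_{t-1}(B)$ has kernel $K_t(B)$. So
does the homomorphism sending $x\in G^\zzd$ to its trace, whence
$N(B,t)=[G^\zzd:K_t(B)]$.
\end{proof}

\section{Topological entropy of one-dimensional GCAs}\label{sec:one}

In this section $D=1$. Put
\[
L_t=K_t([1,+\infty)),\qquad R_t=K_t((-\infty,-1]).
\]
Thus $L_t$ consists of the configurations whose support stays in $(-\infty,0]$ up
to time $t$, and $R_t$ is its mirror image. Write $a_t^-=[L_{t-1}:L_t]$ and
$a_t^+=[R_{t-1}:R_t]$. From the definition and from~\eqref{eq:speed},
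\begin{equation}\label{eq:incl}
\sigma L_t\subseteq L_t,\qquad \sigma^lL_{t-1}\subseteq L_t .
\end{equation}
In particular $a_1^-$ divides $[L_0:\sigma^lL_0]=|G|^l$, and by
Lemma~\ref{lem:index}(i) so does every $a_t^-$. Reflecting the lattice exchanges
$L_t$ with $R_t$ and $l$ with $r$, so every $a_t^+$ divides $|G|^r$.

\begin{lemma}\label{lem:split}
If $w\geq l+r$, then $a_t([1,w])=a_t^-a_t^+$ for every $t\geq1$.
\end{lemma}
\begin{proof}
Let $R'_t=\sigma^{-w-1}R_t$, the group of configurations whose support stays in
$[w+1,+\infty)$ up to time $t$. It suffices to show that $K_t([1,w])$ is the direct
product $L_t\times R'_t$. This is clear for $t=0$. Assume it for $t-1$, and let
$y\in L_{t-1}$ and $z\in R'_{t-1}$. By~\eqref{eq:speed}, $\F^t(y)$ and $\F^t(z)$
are supported in the disjoint sets $(-\infty,l]$ and $[w+1-r,+\infty)$. Their
product is therefore trivial on $[1,w]$ if and only if both factors are, that is,
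if and only if $y\in L_t$ and $z\in R'_t$.
\end{proof}

The next lemma is what makes the entropy computable.

\begin{lemma}\label{lem:stab}
For every $t\geq n$ we have $a_{t+1}^-=a_t^-$ and $a_{t+1}^+=a_t^+$.
\end{lemma}
\begin{proof}
By reflection it is enough to treat $a_t^-$. Fix $t\geq n$ and put
$H=\F(L_t)L_t$. This is a subgroup of $L_{t-1}$, because $L_t$ is normal. We show
that $H=L_{t-1}$. The injection $L_t/L_{t+1}\to L_{t-1}/L_t$ of
Lemma~\ref{lem:index}(i) is then onto, as required.

\emph{Step 1: there are exactly $|G|$ boundary columns.} For $s\geq0$, let
$P_s\leq G^{s+1}$ be the image of the homomorphism
\[
\gamma_s:L_s\to G^{s+1},\qquad \gamma_s(x)=\big(x_0,\F(x)_0,\dots,\F^s(x)_0\big).
\]
Its kernel is $\sigma L_s$. Computing the finite index $[L_0:\sigma L_s]$ in two
ways gives
\[
[L_0:L_s]\,|P_s|=[L_0:\sigma L_0]\,[\sigma L_0:\sigma L_s]=|G|\,[L_0:L_s].
\]
Hence $|P_s|=|G|$ for every $s$.

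\emph{Step 2: pigeonhole.} Deleting the last letter of a word, or the first one,
defines homomorphisms $\alpha,\beta:P_t\to P_{t-1}$; indeed, for $x\in L_t$,
\begin{equation}\label{eq:ab}
\alpha(\gamma_t(x))=\gamma_{t-1}(x),\qquad
\beta(\gamma_t(x))=\gamma_{t-1}(\F(x)).
\end{equation}
Let $P_s^i$ be the normal subgroup of $P_s$ formed by the words whose first $i$
letters are $e$. The chain
\[
P_t=P_t^0\geq P_t^1\geq\dots\geq P_t^{t+1}=\{1\}
\]
has $t+1$ steps, while $|P_t|=|G|<2^{t+1}$. So $P_t^i=P_t^{i+1}$ for some
$0\leq i\leq t$. Now $\alpha$ leaves the first $i$ letters in place, and $\beta$
removes only an identity letter from a word of $P_t^{i+1}$. They therefore induce
injections
\[
P_t/P_t^i\ \xrightarrow{\ \alpha\ }\ P_{t-1}/P_{t-1}^i,
\qquad
P_t^i=P_t^{i+1}\ \xrightarrow{\ \beta\ }\ P_{t-1}^i .
\]
The orders of the two domains multiply to $|P_t|=|G|$, and those of the two
codomains multiply to $|P_{t-1}|=|G|$. Thus both injections are bijections, and
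$P_{t-1}=\beta(P_t)\alpha(P_t)$.

\emph{Step 3: iteration.} By~\eqref{eq:ab}, the last equality says that
$\gamma_{t-1}(H)=P_{t-1}$, that is,
\[
L_{t-1}=H\cdot\sigma L_{t-1}.
\]
Since $\sigma L_t\subseteq L_t$ and $\sigma$ commutes with $\F$, we have
$\sigma H\subseteq H$. Substituting the displayed equality into itself gives
$L_{t-1}=H\cdot\sigma^mL_{t-1}$ for every $m\geq0$. For $m=l$,
\eqref{eq:incl} gives $\sigma^lL_{t-1}\subseteq L_t\subseteq H$. Hence
$L_{t-1}=H$.
\end{proof}

\begin{theorem}\label{thm:one}
For a one-dimensional GCA $\F$ on $G$ and every $w\geq l+r$,
\[
\ent(\F)=\log a_n^-+\log a_n^+=\log\frac{N([1,w],n)}{N([1,w],n-1)}.
\]
In particular, $\ent(\F)$ is the logarithm of a divisor of $|G|^{l+r}$.
\end{theorem}
\begin{proof}
By Lemmata~\ref{lem:split} and~\ref{lem:stab},
$a_\infty([1,w])=a_n([1,w])=a_n^-a_n^+$ for every $w\geq l+r$. Apply
Lemma~\ref{lem:index}(ii).
\end{proof}

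\begin{remark}
The two summands are the one-sided entropies $\ent^-(\F)$ and $\ent^+(\F)$
of~\cite{CDKM}. The first is defined there as the growth rate of the number of
traces on $[-l+1,0]$ of the elements of $L_0$. By~\eqref{eq:speed} and induction on
time, such a trace up to time $t$ is trivial exactly when the configuration lies
in $\sigma^lL_t$. The number of traces is thus
$[L_0:\sigma^lL_t]=|G|^la_1^-\cdots a_t^-$, with growth rate $\log a_n^-$. The
second summand is symmetric.
\end{remark}

\begin{remark}
The time $n$ cannot be lowered in general. Let $G=(\ZZ/2\ZZ)^n$, $n\geq2$, and
$\F(x)_i=Jx_{i-1}$, where $J$ is the nilpotent Jordan block of size $n$. Then
$l+r=1$ and $a_t(\{1\})=|J^tG|=2^{n-t}$ for $1\leq t\leq n$.
\end{remark}

\section{Topological entropy of $D$-dimensional GCAs}\label{sec:high}

In this section $D$ is arbitrary unless stated otherwise. We record how far a
single cell can spread by setting
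\[
S_t=\bigcup_{g\in G}\supp\F^t(\delta_g),\qquad S=S(\F)=\bigcup_{t\geq0}S_t .
\]
Each $S_t$ is finite. The map $x\mapsto\F^t(x)_u$ is a homomorphism depending on
finitely many cells, and it sends to $e$ every single-cell configuration supported
outside $u-S_t$. Therefore
\begin{equation}\label{eq:dep}
\F^t(x)_u\text{ depends only on }x|_{u-S_t}.
\end{equation}

\begin{theorem}\label{thm:dich}
If $S$ is finite, then $\F$ is equicontinuous and $\ent(\F)=0$. If $S$ is
infinite, then $\F$ is sensitive, and $\ent(\F)=+\infty$ provided that $D\geq2$.
\end{theorem}

The last assertion comes from the following lemma.

\begin{lemma}\label{lem:wide}
Let $D\geq2$ and let $S$ be infinite. For each $m\geq1$ there is a set $I_m$ of $m$
cells, with $I_1=\{0\}$, such that $a_t(I_m)\geq2^m$ for every $t\geq1$.
\end{lemma}
\begin{proof}
After permuting and reflecting coordinates, we may assume that the first
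coordinate is unbounded above on $S$. Let $\varepsilon=(0,1,0,\dots,0)$ and
$I_m=\{0,\varepsilon,\dots,(m-1)\varepsilon\}$.

There are arbitrarily large $t$ such that the first coordinate takes a larger value
on $S_t$ than anywhere on $S_0\cup\dots\cup S_{t-1}$. As $a_t(I_m)$ is
non-increasing in $t$, it suffices to consider these times. Let $s$ be the
lexicographically largest point of $S_t$, choose $g$ with
$\F^t(\delta_g)_s\neq e$, and put $y=\sigma^s(\delta_g)$. By the choice of $t$ and
$s$, the configuration $\F^j(y)$ is trivial on the line $\ZZ\varepsilon$ for $j<t$,
and the last non-trivial cell of $\F^t(y)$ on this line is $0$.

So for $0\leq i<m$ the translate $y^{(i)}=\sigma^{-i\varepsilon}(y)$ lies in
$K_{t-1}(I_m)$, and the last non-trivial cell of $\F^t(y^{(i)})|_{I_m}$ is
$i\varepsilon$. Each of these $m$ patterns lies outside the subgroup generated by
the preceding ones. They thus generate a group of order at least $2^m$, and
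Lemma~\ref{lem:index}(ii) gives $a_t(I_m)\geq2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Let $S$ be finite. By~\eqref{eq:dep}, $x|_{B-S}$ determines $\F^t(x)|_B$ for all
$t$. Hence $\F$ is equicontinuous and $N(B,t)\leq|G|^{|B-S|}$, so that
$\ent(\F)=0$.

Let $S$ be infinite. Given $x$ and a finite set $B'$, choose $s\notin-B'$, $t$ and
$g$ with $\F^t(\delta_g)_s\neq e$. Then $x$ and $x\,\sigma^s(\delta_g)$ agree on
$B'$, and their images under $\F^t$ differ at the origin. So $\F$ is sensitive. If
$D\geq2$, Lemmata~\ref{lem:index}(ii) and~\ref{lem:wide} give
$\ent(\F)\geq m\log2$ for every $m$.
\end{proof}

To tell the two cases apart we need a bound on $S$ when it is finite.

\begin{lemma}\label{lem:radius}
If $S$ is finite, then it is contained in $C=[-(n-1)\varrho,(n-1)\varrho]^D$.
\end{lemma}
\begin{proof}
First let $D=1$. We have $\ent(\F)=0$, so $a_n^-=1$ by Theorem~\ref{thm:one}. Thus
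$L_{n-1}=L_n$, and $\F$ maps $L_{n-1}$ into itself. By~\eqref{eq:incl},
$\sigma^{(n-1)l}(\delta_g)\in L_{n-1}$, so all the iterates of this configuration
are supported in $(-\infty,0]$. Hence $S\subseteq(-\infty,(n-1)l]$, and reflection
gives the other bound.

Now let $D\geq2$. For a large integer $Q$, the surjective homomorphism
\[
\lambda:\zzd\to\ZZ,\qquad \lambda(u)=Q^{D-1}u_1+Q^{D-2}u_2+\dots+u_D,
\]
is injective on the finite set $S\cup\{v_1,\dots,v_k\}$. Let $\F_\lambda$ be the
one-dimensional GCA with local rule $f$ and neighborhood
$\lambda(v_1),\dots,\lambda(v_k)$. Then
$\F(y\circ\lambda)=\F_\lambda(y)\circ\lambda$ for every $y\in G^\ZZ$, so
\[
\F_\lambda^t(\delta_g)_{\lambda(u)}=\F^t(\delta_g\circ\lambda)_u .
\]
On $u-S$, the configuration $\delta_g\circ\lambda$ is trivial if
$\lambda(u)\notin\lambda(S)$, and it agrees with $\delta_g$ if $u\in S$.
By~\eqref{eq:dep}, the right-hand side is $e$ in the first case and
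$\F^t(\delta_g)_u$ in the second. Therefore $S(\F_\lambda)=\lambda(S)$, a finite
set. The one-dimensional case gives
\[
|\lambda(s)|\leq(n-1)\varrho\,(Q^{D-1}+\dots+Q+1)\qquad(s\in S).
\]
Dividing by $Q^{D-1}$ and letting $Q\to\infty$, we get $|s_1|\leq(n-1)\varrho$. The
same argument applies to each coordinate.
\end{proof}

\section{Computability and complexity}\label{sec:alg}

\noindent\textbf{Input.}
We are given the multiplication table of $G$, the neighborhood, and the local
rule. The latter may be given by the $k$ tables of the maps
$g\mapsto f(e,\dots,e,g,e,\dots,e)$, since $f$ is their product.

\medskip\noindent\textbf{The algorithm.}
\begin{itemize}
\item If $D=1$, put $w=l+r$ and return
$\log\big(N([1,w],n)/N([1,w],n-1)\big)$.
\item If $D\geq2$, let $C$ be the box of Lemma~\ref{lem:radius} and put
$\tau=(n+1)|C|$. Compute $\F^t(\delta_g)$ for $g\in G$ and $t=0,\dots,\tau$. Return
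$+\infty$ as soon as a support leaves $C$, and return $0$ if this never happens.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $D\geq1$, this algorithm computes exactly the topological entropy of
every $D$-dimensional GCA on a finite group $G$. For fixed $D$ it can be run in
time polynomial in $|G|$, $k$ and $\varrho$.
\end{theorem}
\begin{proof}
\emph{Correctness.} Let $D=1$. A trace on $[1,w]$ up to time $t$ depends only on
the $(t+1)w$ cells of $[1-tl,w+tr]$, so $N([1,w],t)$ can be found by enumeration.
The output is correct by Theorem~\ref{thm:one}.

Let $D\geq2$. If a support leaves $C$, then $S$ is infinite by
Lemma~\ref{lem:radius}, and $\ent(\F)=+\infty$ by Theorem~\ref{thm:dich}.
Otherwise $S_t\subseteq C$ for all $t\leq\tau$, and~\eqref{eq:dep} gives
\[
N(\{0\},\tau)\leq|G|^{|C|}<2^\tau .
\]
If $S$ were infinite, Lemma~\ref{lem:index}(ii) and Lemma~\ref{lem:wide} with $m=1$
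would give $N(\{0\},\tau)\geq2^\tau$. So $S$ is finite and $\ent(\F)=0$.

\emph{Running time.} For $D\geq2$, every configuration computed is supported in
$[-n\varrho,n\varrho]^D$. The algorithm therefore evaluates $f$ at most
$|G|\,\tau\,(2n\varrho+1)^D$ times, and $\tau\leq(n+1)(2n\varrho+1)^D$.

For $D=1$ and $t\in\{n-1,n\}$, the traces form a subgroup of $G^{(t+1)w}$. It is
generated by the traces of the single-cell configurations supported in
$[1-tl,w+tr]$, of which there are at most $|G|(t+1)w$, each found by simulation. By
left multiplication, this subgroup acts faithfully on the disjoint union of
$(t+1)w$ copies of $G$. The order of a permutation group given by generators can
be computed in time polynomial in the degree and the number of
generators~\cite{FHL,Sims}. This yields $N([1,w],t)$ in polynomial time.
\end{proof}

\section{Conclusions and Further Work}

The computability theorem of~\cite{CDKM} follows from one monotone sequence of
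indices and one pigeonhole argument. Along the way we recovered the left--right
formula, the integrality statement, the dichotomy for $D\geq2$ and polynomial
running time, and we obtained a sharp bound on the time after which the indices
are constant. The methods of~\cite{CDKM} also give explicit exponents for the
running time, and a formula for linear CAs over $(\ZZ/p\ZZ)^d$ in terms of the
characteristic polynomial. Computability does not depend on these two complements,
and we have not rederived them.

It is conjectured in~\cite{CDKM} that entropy remains computable over finite
monoids. Our argument counts cosets and does not apply there. It would be
interesting to know whether, in that setting too, a number of steps depending only
on the alphabet suffices to determine the entropy.

\end{document}
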